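# Hexagonal curves of genus 11: all strata by number of pencils and all their components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keneshlou and Schreyer found one unirational component of the stratum of genus 11 curves with $k$ pencils of degree six and type I, for each $5\le k\le 10$. We determine all irreducible components of all these strata. The stratum is non-empty only for $k\le 10$, $k=12$ and $k=20$. There are exactly seventeen components, and at least fifteen are unirational.

## 1. Introduction

We work over $\mathbb C$ and write line bundles additively. A $g^r_d$ is a line bundle of degree $d$ with $h^0\ge r+1$. A *pencil* on a curve of genus 11 means a $g^1_6$. A pencil $A$ has *type I* if $h^0(2A)=3$.

Let $U\subset\mathcal M_{11}$ be the locus of curves of gonality at least 6 all of whose pencils have type I. For $k\geq1$, let $\mathcal M(k)\subset U$ be the locus with exactly $k$ pencils. This is the stratum $\mathcal M_{11,6}(k)$ of [KS], except that [KS] also require any two pencils to map the curve birationally into $\mathbb P^1\times\mathbb P^1$. That condition removes a subset of dimension at most 17 (Lemma 2.2), so it does not affect our theorem.

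### Previous results

The best earlier results that I know are the following.

* $\mathcal M(1)$ is irreducible and unirational [Ge]. So is $\mathcal M(2)$ (see [Ty], [KS]). The stratum $\mathcal M(3)$ has a unirational component [Ken].
* The main theorem of [KS] gives, for $5\le k\le9$, a unirational component $Y_k$ of $\mathcal M(k)$ of dimension $30-k$. Its general curve has a plane model of degree 9 with four triple points and five nodes.
* Also by [KS], plane octics give a unirational component $O\subset\mathcal M(10)$ of dimension 26, curves with a $g^3_{10}$ give a component of $\mathcal M(20)$, and $\mathcal M(12)\neq\emptyset$. Moreover $\mathcal M(4)$ has a component of dimension 26, and $\mathcal M(k)$ has at least two components for $5\le k\le8$. The unirationality of these further components was left open.
* Computer experiments [Sch] suggested that only $k=1,\dots,10,12,20$ occur.

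### The result

**Theorem.** *The stratum $\mathcal M(k)$ is non-empty if and only if $k\in\{1,\dots,10,12,20\}$. Its irreducible components are exactly the following.*

| $k$ | components | dimensions |
|---|---|---|
| $1,2,3,4$ | one | $30-k$ |
| $5,6,7,8$ | $Y_k$ and $Z_k$ | both $30-k$ |
| $9$ | $Y_9$ | $21$ |
| $10$ | $O$ and $\mathcal E$ | $26$ and $21$ |
| $12$ | one | $25$ |
| $20$ | one | $25$ |

*The general curve of $Z_k$ lies on a K3 surface with $k$ elliptic pencils of degree 6. The general curve of $\mathcal E$ lies on the K3 cover of an Enriques surface and has no $g^2_8$. All components are unirational, except possibly $Z_7$ and $Z_8$, which are uniruled.*

The new statements are these:

* the emptiness for all other $k$;
* the completeness of the list of components;
* the existence of the component $\mathcal E$;
* the unirationality of $\mathcal M(4)$, $Z_5$, $Z_6$, $\mathcal E$ and $\mathcal M(12)$.

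I do not decide whether $Z_7$ and $Z_8$ are unirational.

The paper [KS] began with Kemeny's question whether six pencils force a plane octic model. We show that in $U$ eleven pencils force a $g^2_8$ or a $g^3_{10}$, while ten do not. Also, $\mathcal M(10)$ has no component of the expected dimension 20. So the expectation in the introduction of [Kem], that curves with $m$ pencils in general position exist for all $m\le10$, fails for $m=10$.

From [KS] we use the existence and unirationality of the $Y_k$, and the non-emptiness of $O$, $\mathcal M(12)$ and $\mathcal M(20)$. Our own arguments use no computer calculation.

We extend every curve to a possibly singular surface, using [W2], [ABS] and [CDS]. We then lift all pencils to this surface by the vector bundle method of [La] and [DM]. K3 surfaces with elliptic pencils were used for related purposes in [MM], [Kem] and [HK].

## 2. Preliminaries

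"Very general" means outside countably many proper closed subsets.

**Branches.** A pencil has type I exactly when it is a reduced isolated point of $W^1_6(C)$. Equivalently, $h^0(K_C-2A)=1$. Hence $U$ is open, and the relative $W^1_6$ is finite and unramified over it.

On a suitable smooth étale chart $B$ around a curve with pencils $A_1,\dots,A_n$, the relative $W^1_6$ is therefore a disjoint union of closed subschemes $B_1,\dots,B_n$ of $B$. We call them *branches*. They have codimension at most 1, since the Brill–Noether number is $-1$. Consequently:

$$\text{every component of an intersection of $k$ branches has dimension}\ \ge 30-k. \tag{1}$$

Let $V\subset U$ be the open set of curves with no $g^2_8$ and no $g^3_{10}$. Let $V_k\subset V$ be the closed subset of curves with at least $k$ pencils. By (1), its components have dimension at least $30-k$.

Three distinct pencils form a *degenerate triple* if the map
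$$H^0(A_1)\otimes H^0(A_2)\otimes H^0(A_3)\to H^0(A_1+A_2+A_3)$$
is not injective. This is a closed condition on $B_1\cap B_2\cap B_3$. Pencils obtained by projecting a plane model from three distinct points form a degenerate triple, since the cubics through three points form a 7-dimensional vector space.

**Two standard facts.**

**(D)** On a smooth projective surface, a family of integral curves of geometric genus 11 and anticanonical degree $e>0$ has dimension at most $e+10$ [ACG, XXI.9].

**(Q)** A quadratic relation of rank at most 4 among independent sections of a line bundle $M$ on $C$ can be written $x_0x_3=x_1x_2$, with $x_1=x_2$ in rank 3. It gives $M=A+A'+\Delta$. Here $A,A'$ are the base point free bundles defined by $x_0/x_1$ and $x_0/x_2$, and $\Delta$ is the common zero divisor of the $x_i$.

**Lemma 2.1.** *On $C\in U$, a line bundle of degree at most 10 with $h^0\ge2$ has Clifford index at least 4. Equality holds only for a $g^1_6$, $g^2_8$ or $g^3_{10}$.*

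*Proof.* We must exclude a $g^2_7$ and a $g^3_9$. A birational $g^2_7$ has a singular image, which gives a $g^1_5$. A non-birational one gives gonality at most 4. If $M$ is a $g^3_9$, then $h^0(2M)\le 9$, so (Q) gives gonality at most 4. ∎

**Lemma 2.2.** *Among curves in $U$ having a pencil, those admitting a map of degree at least 2 onto an irrational curve depend on at most 19 parameters. Those with two pencils that do not give a birational map into $\mathbb P^1\times\mathbb P^1$ depend on at most 17.*

*Proof.* By Riemann–Hurwitz, covers of curves of genus $q\ge2$ depend on at most $21-q$ parameters.

Let $f:C\to\Gamma$ be a cover of an elliptic curve, and let $A$ be a pencil. Since $A$ is isolated in $W^1_6$, it is not pulled back from an elliptic curve. So either $C$ covers a curve of smaller genus at least 2, or $(f,A):C\to\Gamma\times\mathbb P^1$ is birational onto its image. By (D), these images depend on at most 22 parameters. Subtracting $\dim\operatorname{Aut}(\Gamma\times\mathbb P^1)=4$ and adding one modulus for $\Gamma$ gives 19.

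If two pencils do not give a birational map, $C$ is a triple cover of a curve of bidegree $(2,2)$ or a double cover of a curve of bidegree $(3,3)$. Since $W^1_6(C)$ is finite, only double covers of genus 4 curves are possible. ∎

## 3. Curves with a $g^2_8$ or a $g^3_{10}$

**Proposition 3.1.** *Let $C\in U$.*

1. *If $C$ has a $g^3_{10}$, it has exactly 20 pencils.*
2. *If $C$ has a $g^2_8$ but no $g^3_{10}$, it has 10 or 12 pencils.*
3. *$C$ has finitely many $g^2_8$'s and $g^3_{10}$'s. The curves having both depend on at most 24 parameters.*

*Proof.* Let $M$ be a $g^2_8$ or a $g^3_{10}$, and put $e=\deg M-6$. For every pencil $A$, the base point free pencil trick and Riemann–Roch give
$$h^0(M-A)+h^0(K_C-M-A)\ge2. \tag{2}$$

The secant scheme $\{\Delta\in C_e: h^0(M-\Delta)\ge2\}$ is the preimage of $W^1_6(C)$ under the closed immersion $\Delta\mapsto M-\Delta$. So it is finite and reduced, and the secant formula [ACGH, VIII.4] counts its points. For a $g^2_8$ the count is $21-11=10$. For a $g^3_{10}$ it is Cayley's number
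$$\frac{(d-2)(d-3)^2(d-4)}{12}-\frac{g(d^2-7d+13-g)}2=196-176=20 .$$

For a $g^3_{10}$, both bundles in (2) have degree 4, so both have $h^0=1$. This proves (1).

In either case $M=A+\Delta$ for some pencil $A$. By (2), $\Delta$ is part of the unique divisor in $|K_C-2A|$. This proves the finiteness in (3).

Now let $M$ be a $g^2_8$. It is base point free. It is birational, since a double cover of a plane quartic or a fourfold cover of a conic is not in $U$. The image has only double points, and by the secant count it has ten. Blow them up to get a surface $T$, and put $R=4l-\sum e_i$. Then $C\in|2R|$ and $R|_C=K_C-M$. The restriction sequences give
$$H^0(T,R)\cong H^0(K_C-M)\cong\mathbb C^5,\qquad h^0(T,2R)=15,\qquad h^0(2K_C-2M)=14 .$$
Let $I\ne0$ be the space of quadrics containing the image of $C$ under $K_C-M$.

By (2), a pencil other than the ten projections belongs to a pair of pencils with $A+A'=K_C-M$. In any such pair, type I forces $A\ne A'$. It also forces $h^0(M-A)=0$, since $K_C-2A=A'+(M-A)$.

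By (Q), these pairs correspond bijectively to the singular quadrics in $\mathbb P(I)$. Each such quadric has rank 4, and its vertex is off the curve. Thus
$$\#W^1_6(C)=10+2\cdot\#\{\text{singular quadrics in }\mathbb P(I)\}. \tag{3}$$
This number is finite, so $\mathbb P(I)$ is a point or a line. If it is a point, the number is 10 or 12.

Suppose it is a line. Its general member is smooth, and its base surface is singular at most at the finitely many vertices. So the base surface is a quartic del Pezzo surface with at most rational double points, and it is smooth along the image of $C$. Its minimal resolution $T'$ is a fivefold blow-up of the plane.

The map given by $K_C-M$ is birational onto its image. Otherwise $C$ would be a double cover of a curve of genus at most 2, or trigonal. By (D), such curves depend on at most $2+22=24$ parameters. A curve with a $g^2_8$ and a $g^3_{10}$ has 20 pencils, so it is of this kind. This proves (3).

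Finally, suppose $\mathbb P(I)$ is a line and $C$ has no $g^3_{10}$. Then $K_C-M$ is very ample, so $C\subset T'$. Each of the conic classes $l-e_i$ and $-K_{T'}-(l-e_i)$ has degree at least 6 on $C$. Since $-K_{T'}\cdot C=12$, all have degree 6. They span $\operatorname{Pic}(T')_{\mathbb Q}$, so $C\equiv-3K_{T'}$. This class has genus 13, a contradiction. This proves (2). ∎

**Proposition 3.2.** *The following loci in $U$ are irreducible and unirational:*

* *the locus $O$ of curves with a $g^2_8$ and 10 pencils, of dimension 26;*
* *the locus of curves with a $g^2_8$ and 12 pencils, of dimension 25;*
* *the locus of curves with a $g^3_{10}$, of dimension 25.*

*Proof.* They are non-empty by [KS]. The first is the image of an open subset of the $\mathbb P^{14}$-bundle with fibre $|2R|$ over an open subset of $(\mathbb P^2)^{10}$. By Proposition 3.1(3), its dimension is $34-8$.

*Twelve pencils.* Here $I$ is spanned by a quadric $x_0x_3-x_1x_2$. We claim that $\operatorname{Sym}^2H^0(R)\to H^0(2R)$ is an isomorphism.

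If not, $x_0x_3=x_1x_2$ holds as an identity of plane quartics. By unique factorisation, $A$ and $A'$ are then cut by pencils of plane curves whose degrees add up to at most 4. Neither is a pencil of lines, because $M-A$ and $M-A'$ are not effective. A pencil of conics has moving part of degree at least $16-4\cdot2=8$ on $C$. This proves the claim.

Consider the open subset of $(\mathbb P^2)^{10}$ where $h^0(R)=5$ and this multiplication map is an isomorphism. Over it, the singular quadrics form a Zariski locally trivial bundle of rational varieties of dimension 13. By (3), our locus is the image of an open subset of this bundle. Its dimension is $20+13-8=25$.

*Curves with a $g^3_{10}$.* Every component has dimension at least 25, since the Brill–Noether number is $-5$ and each curve has finitely many $g^3_{10}$'s. A general member $(C,M)$ of a component has no $g^2_8$. So $M$ embeds $C$ in $\mathbb P^3$. By (Q), $C$ lies on no quadric.

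It lies on no cubic either. We use the classification of cubic surfaces [Do2, Ch. 9].

* A cone would give a map of degree at most 3 onto a plane cubic, which is impossible in $U$.
* A non-normal cubic that is not a cone is a projection of a cubic scroll in $\mathbb P^4$. This contradicts $h^0(M)=4$.
* By (D), curves on cubics with at most rational double points depend on at most $4+20$ parameters.

Next, $2M\ne K_C$. Otherwise Serre's construction gives a stable rank 2 bundle $\mathcal N$ with $c_1=0$ and $c_2=1$, such that $C$ is the zero locus of a section of $\mathcal N(3)$. These are the null correlation bundles [OSS]. They depend on 5 parameters and have $h^0(\mathcal N(3))=35$. This gives at most $5+34-15=24$ moduli.

Riemann–Roch now gives $h^1(\mathcal I_C(n))=0$ for $n\le3$, and $h^2(\mathcal I_C(2))=0$. So $C$ is 4-regular and projectively normal, with resolution
$$0\to\mathcal O(-5)^4\to\mathcal O(-4)^5\to\mathcal I_C\to0 .$$
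An open subset of the space of these matrices therefore dominates the locus. Its image has dimension $80-(16+25-1)-15=25$. ∎

## 4. Lifting pencils to a surface

We use the following theorem of Wahl and Arbarello–Bruno–Sernesi, in the form of [CDS, Theorem 2.1] with $r=0$.

> A smooth curve of genus $g\ge11$ and Clifford index greater than 2, with non-surjective Wahl map, is in its canonical embedding a hyperplane section of a normal arithmetically Gorenstein surface $X\subset\mathbb P^g$ that is not a cone and has $\omega_X=\mathcal O_X$.

The general curve of genus 11 lies on a K3 surface [MM], so its Wahl map is not surjective [W1]. By semicontinuity this holds for every curve of genus 11. Hence every $C\in U$ lies on such a surface $X$.

Let $S\to X$ be the minimal resolution, and let $H$ be the class of $C$. Then $H^2=20$ and $h^0(H)=12$. Also $K_S=-D$, where $D\ge0$ is exceptional and hence disjoint from $C$. If $D=0$, then $S$ is a K3 surface. Otherwise $S$ is birationally ruled.

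If $S$ is ruled over an irrational curve, then $C$ has degree at least 2 over that curve. Indeed, $D$ has a horizontal component, which is contracted to a point. Degree 1 would therefore make $X$ a cone. Lemma 2.2 now gives:

$$\text{apart from curves depending on at most 19 parameters, $C\in V_1$ has $S$ rational or K3.} \tag{4}$$

We often use that $H^0(S,P)\to H^0(C,P|_C)$ is injective when $P\cdot H<20$.

**Lemma 4.1.** *Let $C$ be a smooth ample Cartier divisor of genus 11 on a normal projective surface $X$ with $\omega_X=\mathcal O_X$ and $h^1(\mathcal O_X)=0$. Let $A$ be base point free on $C$, with $h^0(A)=2$ and degree $a\le6$. Then there is a line bundle $N$ on the minimal resolution $S$, without fixed components and with $h^0(N)\ge2$, such that*
$$N\cdot H\le10,\quad N\cdot(H-N)\le a,\quad h^0(N|_C-A)>0,\quad h^0(N|_C)+h^1(N|_C)\ge8 .$$

*Proof.* The curve $C$ lies in the smooth locus of $X$. Let $\mathcal F$ be the dual of the kernel of $H^0(A)\otimes\mathcal O_X\to A$. It is a vector bundle, and there is an exact sequence
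$$0\to\mathcal O_X^2\to\mathcal F\to K_C-A\to0.$$
It has $c_1=H$, $c_2=a$, $h^0(\mathcal F^\vee)=0$ and $h^0(\mathcal F)=\chi(\mathcal F)=14-a$. It is globally generated off a finite set.

The defining sequence gives
$$\chi(\mathcal F\otimes\mathcal F^\vee)=2\chi(\mathcal F)-\chi(\mathcal F|_C\otimes A)=28-4a\ge4.$$
By Serre duality on $X$, $h^0(\mathcal{E}nd\,\mathcal F)\ge2$. Subtracting an eigenvalue from a non-scalar endomorphism gives an endomorphism of generic rank one.

Pull back to $S$. The image of the endomorphism, and its cokernel modulo torsion, are rank one quotients of $\mathcal F$. Their $H$-degrees add up to at most 20. One of them gives
$$0\to\mathcal O_S(H-N)\to\mathcal F\to\mathcal I_Z(N)\to0$$
with $Z$ finite and $N\cdot H\le10$.

The bundle $N$ is non-trivial and is generated off a finite set. The formula for $c_2$ gives $N\cdot(H-N)\le a$. Sections of $N$ and of $H-N$ restrict injectively to $C$, which gives the last inequality.

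Finally, there is an exact sequence $0\to A\to\mathcal F|_C\to K_C-A\to0$. The non-zero map $\mathcal F|_C\to N|_C$ cannot factor through $K_C-A$, whose degree is at least 14. So it is non-zero on $A$. ∎

**Lemma 4.2.** *Let $C\in V$, with $S$ rational or K3. Every pencil on $C$ is the restriction of a class $N$ with $h^0(N)=2$ and smooth irreducible general member. The pair $(N^2,D\cdot N)$ is $(0,0)$, $(0,2)$ or $(1,1)$. Call the first type* elliptic *and the second* conic. *For lifts of distinct pencils:*

1. *Two non-elliptic lifts are both conic and have product 1.*
2. *An elliptic lift has product 2 with any other elliptic or conic lift.*
3. *The number $m$ of elliptic lifts is at most 10. Together with $H$ they span a lattice of rank $1+\min(m,9)$.*
4. *A triple of elliptic or conic lifts is degenerate on $C$ if and only if its three pairwise products all equal the degree of $S$ over its image in $(\mathbb P^1)^3$.*

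*Proof.* Take $N$ from Lemma 4.1. Then $\operatorname{Cliff}(N|_C)\le4$. Since $C\in V$, Lemma 2.1 shows that $N|_C$ is a $g^1_6$. Thus $N|_C=A$ and $h^0(N)=2$.

The Hodge index theorem gives $N^2\le1$. Since $q(S)=0$, Bertini's theorem shows that the general member is smooth and irreducible. Adjunction and $\chi(N)\le2$ give the three types.

Let $N,N'$ lift distinct pencils $A,A'$. Since $K_C-A-A'$ is not a $g^2_8$,
$$h^0(N+N')\le h^0(A+A')\le4 .$$
The pencil $|N'|$ maps a general member of $|N|$ onto $\mathbb P^1$ with degree $N\cdot N'$. This degree is at least 2 unless $N$ is conic, because in the other two types the member has genus one.

If neither lift is elliptic, then $\chi(N+N')=3+N\cdot N'$. This proves (1).

In the situation of (2) we have $h^0(N+N')\ge2+N\cdot N'$. This is Riemann–Roch, except for two elliptic lifts on a rational surface. In that case base point freeness gives $h^0(N+N')>h^0(N+N'+K_S)\ge1+N\cdot N'$. This proves (2).

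The vectors $N_i-\frac3{10}H$ lie in the negative definite space $H^\perp$. Their Gram matrix has eigenvalues $-2$, with multiplicity $m-1$, and $-2+m/5$. This proves (3).

A form of tridegree $(1,1,1)$ vanishing on $C$ vanishes on $S$, since $18<20$. The image of $S$ dominates each $\mathbb P^1\times\mathbb P^1$. So it lies on such a form exactly when its three projections are birational. This proves (4). ∎

## 5. The K3 families

For $2\le k\le9$, let $\Lambda_k$ be the lattice with basis $H,E_1,\dots,E_k$ and
$$H^2=20,\qquad H\cdot E_i=6,\qquad E_i^2=0,\qquad E_i\cdot E_j=2\quad(i\ne j).$$
It has signature $(1,k)$ and discriminant $\pm2^{k+1}(10-k)$. All products are even, and all squares are divisible by 4.

Halving the form on $\Lambda_9$ gives an even unimodular lattice. Thus $\Lambda_9\cong\mathsf U(2)\oplus\mathsf E_8(-2)$, where $\mathsf U$ is the hyperbolic plane. The class $E_{10}=3H-E_1-\dots-E_9$ has square 0, degree 6, and product 2 with each other $E_i$.

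Each $\Lambda_k$ has a unique primitive embedding in the K3 lattice [Mo, Cor. 2.9]. Its orthogonal complement contains that of $\Lambda_9$, and hence contains $\mathsf U$. So $\Lambda_k$-polarised K3 surfaces have an irreducible moduli space of dimension $19-k$ [Do1, Prop. 5.6].

A K3 surface with Picard lattice $\Lambda_k$ has no $(-2)$-curves, and we take $H$ ample. Let $Z_k\subset\mathcal M_{11}$ be the closure of the set of smooth curves in $|H|$ on these surfaces. It is irreducible of dimension at most $30-k$. We put $\mathcal E=Z_9$. We use the same names for the intersections of these loci with the strata.

On such a surface, two elliptic pencils $F,F'$ with $F\cdot F'=2$ define a finite double cover of $\mathbb P^1\times\mathbb P^1$. The rational classes invariant under its involution are spanned by $F$ and $F'$. Therefore:

$$\text{no third elliptic fibration factors through this double cover.} \tag{5}$$

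**Proposition 5.1.** *Let $\operatorname{Pic}S=\Lambda_k$ and let $C\in|H|$ be smooth. Then $C\in V$, and $C$ has no degenerate triple. It has exactly $k$ pencils if $k\le8$. If $k=9$, it has exactly ten, with sum $3K_C$.*

*Proof.* Apply Lemma 4.1 to a bundle $A$ computing the gonality $a\le6$. View $N$ in $\Lambda_9$, and put $n_i=N\cdot E_i/2\in\mathbb Z_{\ge0}$ for $1\le i\le10$. Then
$$\sum n_i=\tfrac32N\cdot H,\qquad \tfrac12N^2=\tfrac19\Big(\sum n_i\Big)^2-\sum n_i^2 .$$
If $N^2>0$, the Hodge index theorem forces $N\cdot H=10$. Then $\sum n_i=15$ and $\sum n_i^2\ge25$, a contradiction.

So $N^2=0$ and $N\cdot H\le a\le6$. Then some $n_i$ vanishes, so $N=E_i$. Hence $a=6$ and $A=E_i|_C$. For $k\le 8$, the class $E_i$ lies in $\Lambda_k$ only if $i\le k$.

These pencils are distinct, because $E_i-E_j$ is not effective and $H+E_j-E_i$ is ample. They have type I, because $2E_i-H$ has square $-4$ and hence no cohomology. Thus $C\in U$.

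By (5) and the argument for Lemma 4.2(4), no triple is degenerate. So $C$ has no plane octic model. It has no $g^3_{10}$ by Proposition 3.1. ∎

**Proposition 5.2.** *Let $2\le k\le9$ and $C\in V_k$. If $S$ is a K3 surface, then $C\in Z_k$.*

*Proof.* By Lemma 4.2, $H$ and the lifts $E_1,\dots,E_k$ of $k$ pencils span a copy of $\Lambda_k$. It suffices to show that this copy is primitive. For then $S$ deforms to surfaces with Picard lattice $\Lambda_k$, and $C$ deforms with it because $h^1(H)=0$.

The discriminant has no odd square factor. So if primitivity fails, a non-zero class $\epsilon H+\Sigma$ is divisible by 2, where $\epsilon\in\{0,1\}$ and $\Sigma$ is a sum of $j$ distinct $E_i$. Its square is divisible by 8. Apart from $(\epsilon,j)=(0,4)$, this leaves the following cases. Each gives an integral class $x$.

| $(\epsilon,j)$ | $x$ | $(x^2,\,x\cdot H)$ |
|---|---|---|
| $(0,1)$ | $\Sigma/2$ | $(0,3)$ |
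| $(0,5)$ | $H-\Sigma/2$ | $(0,5)$ |
| $(0,8),(0,9)$ | $\Sigma/2-H$ | $(0,4),(2,7)$ |
| $(1,1),(1,2)$ | $(H-\Sigma)/2$ | $(2,7),(0,4)$ |
| $(1,5),(1,6)$ | $(\Sigma-H)/2$ | $(0,5),(2,8)$ |
| $(1,9)$ | $(3H-\Sigma)/2$ | $(0,3)$ |

Since $h^0(x|_C)\ge2+x^2/2$, each case contradicts $C\in V$.

In the case $(0,4)$, the classes $(E_1+E_2-E_3-E_4)/2$ and $(E_1-E_2+E_3-E_4)/2$ have square $-2$ and degree 0. Up to sign they are effective and disjoint from $C$. So their sum $E_1-E_4$ is trivial on $C$, a contradiction. ∎

## 6. Rational extensions

In this section $C\in V$ and $S$ is rational. Put $d=-K_S^2$. Let $m$ and $s$ be the numbers of elliptic and non-elliptic lifts.

Since the resolution is minimal, $H$ is positive on every $(-1)$-curve. Hence $H\cdot e\ge1$ for each total exceptional class $e$ of a birational morphism from $S$ to a smooth surface.

**Lemma 6.1.** *If $m\ge1$, then $d\le6$. If $s\ge2$, then either $d=4$ and $s\le3$, or $d=5$ and $s\le5$. Under either hypothesis $S$ is a blow-up of $\mathbb P^2$.*

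*If $s=5$, the blow-up can be chosen with exceptional classes $p_1,\dots,p_4$, $q_1,\dots,q_5$, $r_1,\dots,r_5$ such that, with $\kappa=3l-\sum p_i$,*
$$H=3\kappa-2\sum q_j-\sum r_j ,$$
*and the elliptic lifts are $N_i=\kappa-\sum_{j\ne i}q_j-r_i$ for $1\le i\le m$. In particular $m\le5$.*

*Proof.* Let $N$ be elliptic. Contract $(-1)$-curves in its fibres to reach a relatively minimal rational elliptic surface $S'$. This surface is a blow-up of $\mathbb P^2$ with $K_{S'}^2=0$, and its fibre class is $-\nu K_{S'}$ for some integer $\nu\ge1$ [CD, §5.6]. Let $e_1,\dots,e_d$ be the exceptional classes of $S\to S'$. From $K_S\cdot H=0$ we get $\sum H\cdot e_j=6/\nu$. Thus $d\le6$.

If $s\ge2$, two conic lifts $G_1,G_2$ define a birational morphism $S\to\mathbb P^1\times\mathbb P^1$. Write
$$H=6G_1+6G_2-\sum_{j=1}^{8+d}\mu_je_j .$$
The equations $H^2=20$ and $K_S\cdot H=0$ give $\sum\mu_j^2=52$ and $\sum\mu_j=24$.

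The class $G_1+G_2-e_j$ has $h^0\ge3$ and degree $12-\mu_j$. Hence $1\le\mu_j\le3$. If $t$ of the $\mu_j$ equal 3, then $14-3t$ equal 2 and $3t-4$ equal 1. So $2\le t\le4$ and $d=t+2$.

If $t=4$, the curves of bidegree $(2,2)$ through the four triple points and one double point cut a $g^3_{10}$. So $t\le3$.

Any further conic lift has product 1 with $G_1$ and $G_2$. Its square and canonical degree force it to be $G_1+G_2-e_i-e_j$. Degree 6 then forces $\mu_i=\mu_j=3$. Thus $s\le2+\binom t2$.

Projection from a triple point on the quadric gives a birational morphism $S\to\mathbb P^2$. If $s=5$, this puts $H$ in the stated form, and the conic lifts are $l-p_i$ and $2l-\sum p_i$.

An elliptic lift has product 2 with all five conic lifts. So it equals $\kappa-\sum a_jq_j-\sum b_jr_j$. Its square and canonical degree give $\sum(a_j^2+b_j^2)=\sum(a_j+b_j)=5$, so all coefficients are 0 or 1. Degree 6 gives $\sum a_j=4$ and $\sum b_j=1$. Two such classes have product 2 only if they omit different $q$'s and use different $r$'s. Renumbering gives the stated form. ∎

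The next count allows $D$ to be reducible or non-reduced.

**Lemma 6.2.** *Suppose $S$ is a blow-up of $\mathbb P^2$. Put $\varepsilon=1$ if the plane cubic image of $D$ is smooth, and $\varepsilon=0$ otherwise. Curves $C$ with given $d,m,\varepsilon$ depend on at most*
$$19+\varepsilon+d-\min(m,9)$$
*parameters.*

*Proof.* Each of the $9+d$ centres lies on the image of $D$ on the relevant intermediate surface. Call a centre *ordinary* if it is a smooth point of that divisor. Blowing up an ordinary centre leaves the anticanonical curve unchanged up to isomorphism. All centres infinitely near to it are again ordinary.

We may therefore perform the $a$ non-ordinary blow-ups first, obtaining a pair $(S_1,D_1)$. Every exceptional curve of $S_1\to\mathbb P^2$ is a component of $D_1$. There are finitely many singular plane cubics up to projectivity, so these pairs depend on at most $\varepsilon+a$ parameters. The remaining $b=9+d-a$ centres are given by smooth points $x_1,\dots,x_b$ of $D_1\cong D$, with repetitions allowed.

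Since $S$ is rational, $h^0(\mathcal O_D)=h^1(\mathcal O_D)=1$, and $\omega_D$ is trivial. So $G=\operatorname{Pic}^0(D)$ is a connected one-dimensional group. Riemann–Roch gives $h^0(\mathcal O_D(x))=1$ for a smooth point $x$. Thus $x\mapsto\mathcal O_D(x)$ is injective.

Let $\Lambda$ be spanned by $H$ and the elliptic lifts. It has rank $r=1+\min(m,9)$, and it restricts trivially to $D$. Taking multiplicities at the $x_j$ defines a map $\Lambda\to\mathbb Z^b$.

This map is injective. Indeed, a class in its kernel comes from $S_1$ and is orthogonal to every component of $D_1$. It therefore comes from $\mathbb P^2$ and has degree zero.

Triviality of $\Lambda$ on $D$ now places $(\mathcal O_D(x_j))_j$ in finitely many translates of the kernel of a surjection $G^b\to G^r$. So the $x_j$ depend on at most $b-r$ parameters. Adding $\dim|H|=11$ gives $\varepsilon+9+d-r+11$. ∎

For $0\le m\le5$, let $\mathcal P_m$ parametrise smooth plane cubics $D$ with points $P_1,\dots,P_4$, $Q_1,\dots,Q_5$, $R_1,\dots,R_5$ satisfying
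$$R_i\sim Q_i+\eta\quad(i\le m),\qquad \sum R_j\sim\sum Q_j+3\eta, \tag{6}$$
where $\eta=\mathcal O_D(3)-\sum P_i-\sum Q_j$. These equations say that the classes $N_i$ and $H$ of Lemma 6.1 are trivial on $D$. Modulo projectivities, $\mathcal P_m$ has pure dimension $14-m$.

For $m\le4$ it is irreducible, since $R_1,\dots,R_m,R_5$ are determined by the other points, which are free. For $m=5$ all $R_i$ are determined, and the remaining condition is $2\eta=0$.

## 7. The classification

**Proposition 7.1.** *Let $2\le k\le10$, and let $W\subset V_k$ be closed and irreducible, of dimension at least $30-k$. Then one of the following holds.*

* **(a)** *$W\subset Z_{\min(k,9)}$, and a very general $C\in W$ has at most ten pencils.*
* **(b)** *$k\ge5$ and $\dim W=30-k$. A very general $C\in W$ has $s=5$ and $m=k-5$, and its surface comes from a very general point of a component of $\mathcal P_{k-5}$.*

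*Proof.* By (4), a very general $C\in W$ has $S$ K3 or rational. The K3 case gives (a), by Lemma 4.2(3) and Proposition 5.2.

In the rational case $m+s\ge k$, and we apply Lemmas 6.1 and 6.2.

If $s\le1$, then $m\ge k-1$ and $d\le6$, so $\dim W\le27-k$. If $s\ge2$ and $d=4$, then $m\ge k-3$, so again $\dim W\le27-k$. Both cases are impossible.

Hence $d=5$ and $s\le5$, and
$$30-k\le\dim W\le24+\varepsilon-\min(m,9)\le30-k .$$
Equality forces $\varepsilon=1$, $m=k-5$ and $s=5$. A proper closed $\mathrm{PGL}_3$-invariant subset of a component of $\mathcal P_m$ gives curves depending on fewer than $25-m=30-k$ parameters. This proves (b). ∎

### The components of $V_k$ for $2\le k\le9$

At most one component satisfies (b). Indeed, $\mathcal P_{k-5}$ is irreducible. Over a dense open subset of it, the systems $|H|$ form a projective bundle. If (b) occurs, the fibres have dimension 11. The smooth members then have an irreducible image in $\mathcal M_{11}$ of dimension at most $30-k$, and $W$ is its closure in $V$.

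In case (b), every triple of conic lifts is degenerate by Lemma 4.2(4). By specialisation, every curve of such a component has a degenerate triple.

The general curve of $Z_k$ lies in $V_k$ and has no degenerate triple. Hence $Z_k\cap V$ is a component of $V_k$, of dimension $30-k$. It is the only component satisfying (a). The linear systems $|H|$ sweep it out, so it is uniruled.

By Proposition 3.1, $\mathcal M(k)=V_k\setminus V_{k+1}$ for $k\le9$. For $5\le k\le9$, the general curve of $Y_k$ has a degenerate triple, given by projection from three triple points. So $Y_k$ is the component satisfying (b).

The general curve of $Z_k$ has $k$ pencils for $k\le8$, but ten for $k=9$. This proves the table for $2\le k\le9$.

### Ten or more pencils

**Lemma 7.2.** *Every closed irreducible $W\subset V_{10}$ of dimension at least 20 lies in $\mathcal E$. Its very general member has exactly ten pencils.*

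*Proof.* By Proposition 7.1, we need only prove $W\subset\mathcal E$ in case (b). Let $C\in W$ be very general.

We have $\eta\ne0$, since otherwise $\kappa-\sum q_j$ would cut a $g^1_5$ on $C$. The nine points $P_i,Q_j$ are distinct, and any eight of them are general on $D$.

We first show that a triple of elliptic lifts, say $N_1,N_2,N_3$, is not degenerate. The pencil $|N_i|$ is spanned by the equation $x_0$ of $D$ and a cubic $x_i$. This cubic vanishes at all the $P$'s and at $Q_j$ for $j\ne i$. It does not vanish at $Q_i$, because $R_i\ne Q_i$.

So $x_0,\dots,x_3$ form a basis of the cubics through $P_1,\dots,P_4,Q_4,Q_5$. These map the plane birationally onto a cubic surface. Thus $S\to(\mathbb P^1)^3$ is birational onto its image, whereas $N_i\cdot N_j=2$. By Lemma 4.2(4), the triple is not degenerate.

A triple of two conic lifts and one elliptic lift is not degenerate either, since its products are $1,2,2$.

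Now choose the five elliptic pencils and four of the conic ones. Any five of these nine contain a non-degenerate triple. Let $B'$ be a component through $C$ of the intersection of their nine branches. It has dimension at least 21. Apply Proposition 7.1 with $k=9$ to the closure of its image.

In case (b), five of the nine pencils would have all their triples degenerate along $B'$, and hence at $C$. This is impossible. So (a) holds, and $C\in Z_9=\mathcal E$. ∎

By (1) and Lemma 7.2, $V_{10}=\mathcal E\cap V$. By Proposition 5.1 and specialisation, every curve in this locus has ten distinct pencils with sum $3K_C$.

Suppose $C\in V$ has eleven distinct pencils $A_1,\dots,A_{11}$. Choose any ten, and take a component through $C$ of the intersection of their branches. By (1) and Lemma 7.2, its very general curve lies in $\mathcal E$ and has only these ten pencils. So their sum is three times the canonical class there, and hence also on $C$.

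Applying this to $A_1,\dots,A_9,A_{10}$ and to $A_1,\dots,A_9,A_{11}$ gives $A_{10}=A_{11}$, a contradiction. Therefore
$$V_{11}=\emptyset .$$

Propositions 3.1 and 3.2 now give all assertions of the Theorem for $k\ge11$. They also give $\mathcal M(10)=O\sqcup(\mathcal E\cap V)$. The second piece is open in $\mathcal M(10)$, and the first has larger dimension. So their closures are its two components.

It remains to prove the unirationality statements for the $Z_k$.

## 8. Unirationality of $Z_2,\dots,Z_6$ and $\mathcal E$

In each case we construct a family of K3 surfaces, with a line bundle $H$, over an irreducible rational base. It will have two properties.

* It contains all pairs $(S,H)$ with $\operatorname{Pic}S=\Lambda_k$ in some non-empty analytic open subset of their moduli space.
* Near these fibres, the classes of $\Lambda_k$ remain algebraic.

Over an open subset of the base, the systems $|H|$ then form the projectivisation of a vector bundle. This rational variety dominates $Z_k$.

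Let $\operatorname{Pic}S=\Lambda_k$, and suppose $L=F+G$ with $L^2=8$ and $F,G$ elliptic pencils. All products are even, so every elliptic curve has $L$-degree at least 4. Also there is no class of square 2. By [SD], $L$ embeds $S$ in $\mathbb P^5$ as a complete intersection of three quadrics. Write $I_2(S)$ for their span.

The determinant of the multiplication $H^0(F)\otimes H^0(G)\to H^0(L)$ is a rank 4 quadric in $I_2(S)$. Its two rulings by 3-planes cut out $|F|$ and $|G|$.

**Lemma 8.1.** *Suppose $L=F_j+G_j$ for $j=1,2,3$ are such decompositions, with $F_i\cdot F_j=2$ for $i\ne j$. Then the three quadrics $q_j$ form a basis of $I_2(S)$. For general $s_j\in H^0(F_j)$,*
$$H^0(L)=\bigoplus_j s_jH^0(G_j).$$

*Proof.* The $q_j$ are pairwise non-proportional, since their rulings differ. Suppose $q_3\in\langle q_1,q_2\rangle$. General members of $|F_1|$ and $|F_2|$ meet in two points. The line joining these points lies on $q_1$ and $q_2$, hence on $q_3$, and hence in a ruling 3-plane of $q_3$. So $F_3$ or $G_3$ factors through the double cover defined by $F_1,F_2$. This contradicts (5).

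A common zero of the three spaces $s_jH^0(G_j)$ lies on all the $q_j$, hence on $S$, and hence on the three curves $s_j=0$. For general $s_j$ there is no such point. So these six linear forms are independent. ∎

For $k\le5$ and $k=9$, put $L=H-E_1$ and $F_j=L-E_j$ for $j\ge2$. The decompositions $L=F_j+E_j$ are of the above kind. The class $L-E_1$ has square $-4$, so it has no cohomology. Thus a smooth $\Gamma\in|E_1|$ is an elliptic normal sextic in $\mathbb P^5$. We have $H=L+\Gamma$ and $\dim I_2(\Gamma)=9$.

Let $g$ be a line bundle of degree 2 on $\Gamma$, with basis of sections $a,b$. For $s,t\in H^0(\Gamma,L-g)$, put
$$q_g(s,t)=(as)(bt)-(at)(bs)\in I_2(\Gamma).$$
For $s\ne0$, the space $T(g,s)$ of all $q_g(s,t)$ has dimension 3.

The data $(\Gamma,L,g_2,\dots,g_k)$ are parametrised by plane cubics with $k$ points $o,x_2,\dots,x_k$, via $L=\mathcal O(6o)$ and $g_j=\mathcal O(o+x_j)$. For $k\le5$ this parameter space is rational.

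### The cases $k\le4$

Choose quadrics $q_{g_j}(s_j,t_j)$ for $2\le j\le k$, and $4-k$ arbitrary further elements of $I_2(\Gamma)$. These choices form a rational variety. By Lemma 8.1, every $S$ with Picard lattice $\Lambda_k$ occurs as the intersection of the three quadrics, with $g_j=E_j|_\Gamma$. On nearby surfaces, $\Gamma$ and the rulings keep the classes $E_j$ algebraic.

### The case $k=5$

Take $g_j=E_j|_\Gamma$, general $s_j\in H^0(S,F_j)$, and $T_j=T(g_j,s_j|_\Gamma)$. We claim that
$$I_2(\Gamma)=T_2\oplus T_3\oplus T_4. \tag{7}$$

Put $L'=2L-E_1$, so that $I_2(\Gamma)/I_2(S)=H^0(L')$. We have $L'^2=8$ and $L'=F_j+G_j$, where $G_j=L-E_1+E_j$ is an elliptic pencil.

The quadrics in $T_j$ contain the 3-plane spanned by the curve $s_j=0$. This 3-plane meets $S$ in a curve, so $T_j\cap I_2(S)=\langle q_j\rangle$. Thus $T_j$ maps onto $s_jH^0(G_j)$. Lemma 8.1, applied to both $L$ and $L'$, proves (7).

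Conversely, choose $(\Gamma,L,g_2,\dots,g_5)$ and sections $s_2,\dots,s_5,t_5$ subject only to the open condition (7). Decompose
$$q_{g_5}(s_5,t_5)=q_2+q_3+q_4,\qquad q_j\in T_j,$$
and take $S=\{q_2=q_3=q_4=0\}$. The parameter space is rational.

Every $S$ with Picard lattice $\Lambda_5$ occurs, because any three of its four quadrics $q_2,\dots,q_5$ are independent. As before, $\Gamma$ and the rulings keep $\Lambda_5$ algebraic nearby.

### The case $k=9$

We parametrise an Enriques surface by an elliptic curve on it, an idea due to Verra [Ve]. A K3 surface with Picard lattice $\Lambda_9$ has a fixed point free involution $\sigma$, and all its line bundles descend to the Enriques quotient [Ni].

By Riemann–Roch on the quotient, the eigenspaces of $H^0(L)$ have dimensions $3,3$. Those of $H^0(2L)$ have dimensions $9,9$. The invariant and anti-invariant parts of $\operatorname{Sym}^2H^0(L)$ have dimensions 12 and 9. Hence $I_2(S)$ consists of invariant quadrics.

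Take $\Gamma\in|E_1|$ invariant under $\sigma$. It is integral because $S$ has no $(-2)$-curves. It is smooth because $\sigma$ has no fixed point. So $\sigma$ acts on $\Gamma$ as translation by a 2-torsion point $\tau$. We may write
$$\Gamma:\ y^2=x(x^2+ax+b),\qquad \tau=(0,0),\qquad L|_\Gamma=\mathcal O(3o+3\tau).$$

The invariant quadrics containing $\Gamma$ form a vector bundle of rank $12-6=6$ over an open subset of the $(a,b)$-plane. Triples of such quadrics form a rational variety, and every $S$ with Picard lattice $\Lambda_9$ occurs. On nearby surfaces the involution is still free. So its invariant lattice $\Lambda_9$ remains algebraic.

### The case $k=6$

Now put $L=E_1+\dots+E_6-H$. Then $L^2=8$ and $L\cdot E_j=4$, and $L,E_1,\dots,E_6$ is a basis of $\Lambda_6$.

Given six points $p_j\in\mathbb P^2$ and six 3-planes $\Pi_j\subset\mathbb P^5$, consider
$$\rho:\operatorname{Hom}\big(\mathbb C^3,H^0(\mathcal O_{\mathbb P^5}(2))\big)\to\bigoplus_{j=1}^6H^0(\mathcal O_{\Pi_j}(2)),\qquad \varphi\mapsto\big(\varphi(p_j)|_{\Pi_j}\big)_j .$$
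The source and target have dimensions 63 and 60. Where $\rho$ is surjective, its kernels form a vector bundle with rational total space.

If $\varphi\in\ker\rho$ defines a smooth surface $S$, then each $E_j=S\cap\Pi_j$ is a quartic curve of genus one. We put $H=\sum E_j-L$.

A surface with Picard lattice $\Lambda_6$ gives such data. We take $\mathbb C^3=I_2(S)$, let $p_j$ be the quadric of the decomposition $L=E_j+(L-E_j)$, and let $\Pi_j$ be the span of a member of $|E_j|$. It remains to show that $\rho$ is surjective for an open set of these surfaces. We do this by specialisation.

*The special surface.* Choose six general points $p_j\in\mathbb P^2$ and three general cubics $c_0,c_1,c_2$ through them. The surface
$$S_0=\{s^2c_0+stc_1+t^2c_2=0\}\subset\mathbb P^1\times\mathbb P^2$$
contains the lines $\lambda_j=\mathbb P^1\times\{p_j\}$. It is smooth off these lines by Bertini's theorem. It is smooth along them because $s^2dc_0+st\,dc_1+t^2dc_2$ does not vanish there. So it is a K3 surface.

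Put $e=\mathcal O(1,0)$, $h=\mathcal O(0,1)$, $L=e+h$ and $E_j=h-\lambda_j$. The classes $L,E_1,\dots,E_6$ span a copy of $\Lambda_6$.

This copy is primitive. Suppose $\epsilon L+\sum_{j\in J}E_j$ is non-zero and divisible by 2, with $\epsilon\in\{0,1\}$. Its products with $\lambda_1$, with $e$ and with itself force $\epsilon=0$ and $|J|=4$. Then $\frac12\sum_J\lambda_j$ is integral of square $-2$ and positive degree, hence effective. This is impossible, since the divisor $\sum_J\lambda_j$ is reduced and does not move.

So $S_0$ deforms to surfaces with Picard lattice $\Lambda_6$. On $S_0$ we have $h^0(L)=6$, $h^0(E_j)=h^0(L-E_j)=2$ and $\dim I_2(S_0)=3$. These are the generic values, so the data $(p_j,\Pi_j)$ deform with the surface. It therefore suffices to treat $S_0$.

*The map $\rho$ for $S_0$.* Put $M=H^0(h)$. Then $H^0(L)=\mathbb C^2\otimes M$ and $I_2(S_0)=\Lambda^2\mathbb C^2\otimes\Lambda^2M$. The net of quadrics is thus identified with the original plane, and the six quadrics with the original points $p_j$. Also $\Pi_j$ is the span of $\mathbb P^1\times\ell_j$, for an arbitrary line $\ell_j\ni p_j$.

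Use the decomposition
$$\operatorname{Sym}^2(\mathbb C^2\otimes M)=(\operatorname{Sym}^2\mathbb C^2\otimes\operatorname{Sym}^2M)\oplus(\Lambda^2\mathbb C^2\otimes\Lambda^2M).$$
It splits $\rho$ as $\rho_1^{\oplus3}\oplus\rho_2$.

The map $\rho_2:\mathbb C^9\to\mathbb C^6$ evaluates bilinear forms at the six flags $(p_j,\ell_j)$. It is onto for general flags, since the flag variety spans a $\mathbb P^7$.

The map $\rho_1:\mathbb C^{18}\to\mathbb C^{18}$ restricts forms $f(u,v,w;x,y,z)$ of bidegree $(1,2)$ to the curves $\{p_j\}\times\ell_j$. It is enough to find six flags for which it is injective.

Take the three coordinate points with the lines $y=0$, $z=0$, $x=0$, respectively. For the other three, take the orbit of the flag $\big((1:1:1),\{x+y=2z\}\big)$ under $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity.

The forms satisfying the first three conditions are the sum of the eigenspaces
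$$\langle uyz,\,vzx,\,wxy\rangle,\qquad\langle uxy,\,vyz,\,wzx\rangle,\qquad\langle uy^2,\,vz^2,\,wx^2\rangle .$$
A non-zero kernel would contain an eigenvector. Setting $u=v=w=1$ would then give a linear relation among $xy,yz,zx$, or among $x^2,y^2,z^2$, on the line $x+y=2z$. There is no such relation.

So $\rho$ is surjective and $Z_6$ is unirational. This completes the proof of the Theorem. ∎
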